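\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\T{\textup{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\I{\mathcal{I}}
\def\RR{\mathcal{R}}
\def\TT{\mathcal{T}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}
\title{Generalized spectral characterizations of graphs of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The corank of a graph is the nullity of its walk matrix. Wang, Liu and Wang proved that the regular orthogonal matrices relating two generalized cospectral graphs of corank one are rational. From this they deduced a criterion for such a graph to be determined by its generalized spectrum.

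We extend their rationality theorem to all graphs, as a bound on the ramification of the square roots that these matrices involve. The bound is exact in corank two when the two plain eigenvalues $\lambda_1\ne\lambda_2$ are integers: a real quadratic field occurs as the field of entries if and only if its discriminant divides $\lambda_1-\lambda_2$. Consequently, rationality can fail in every corank greater than one. We nevertheless extend the criterion to graphs of unbounded corank. In corank one, under the usual square-free hypothesis, we replace the known sufficient conditions by a necessary and sufficient one.\\

\noindent\textbf{Keywords:} Generalized spectrum; Walk matrix; Rational orthogonal matrix; Almost controllable graph; Quadratic form.\\

\noindent\textbf{Mathematics Subject Classification:} 05C50, 11E12
\end{abstract}

\section{Introduction}
Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A=A(G)$. Two graphs are \emph{generalized cospectral} if they are cospectral and so are their complements. We call $G$ \emph{determined by its generalized spectrum} (DGS) if it has no \emph{mate}, that is, no non-isomorphic generalized cospectral graph. Write $e$ for the all-ones vector and $J=ee^\T$. An orthogonal matrix fixing $e$ is called \emph{regular}.

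\begin{theorem}\cite{JN}
Two graphs $G$ and $H$ are generalized cospectral exactly when some regular orthogonal matrix $Q$ satisfies
\begin{equation}\label{eq}
Q^\T A(G)Q=A(H).
\end{equation}
\end{theorem}

By a \emph{solution} of (\ref{eq}) we always mean a regular orthogonal one. Let $W=[e,Ae,\ldots,A^{n-1}e]$ be the \emph{walk matrix} and $r$ its rank. We call $n-r$ the \emph{corank} of $G$. Graphs of corank $0$ are \emph{controllable}, and for them the solution is unique and rational \cite{WX}. This underlies Wang's theorem \cite{Wang} that $G$ is DGS when $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free. Graphs of corank $1$ are \emph{almost controllable}. They were studied by Wang, Liu and Wang, whose main result is the following.

\begin{theorem}\cite{WLW}\label{old}
For generalized cospectral graphs of corank one, (\ref{eq}) has precisely two solutions, and they are rational.
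\end{theorem}

For such a graph, let $u$ be a primitive integral vector with $W^\T u=0$. Then $Au=\lambda u$ for an integer $\lambda$. Write the product of the nonzero invariant factors of $W$ as $2^{\lfloor n/2\rfloor-1}b$.

\begin{theorem}\label{oldcrit}
An almost controllable graph with $b$ odd and square-free is DGS in each of the following cases.

\noindent\textup{(i)} \cite{WLW} $u^\T u=2$, and $\ker W^\T\not\subset\ker(A-\lambda I)$ over $\F_p$ for each prime $p\mid b$.

\noindent\textup{(ii)} \textup{(Lin et al., 2026; see \cite[Theorem 1.8]{WSL})} $u^\T u/2$ is $1$ or an odd prime not dividing $b$, and for each prime $p\mid b$ the matrices $A$ and $A+J$ have two distinct common eigenvalues in $\overline{\F}_p$.
\end{theorem}

An intermediate criterion was given by Qiu et al.\ \cite{Qiu}. Xiang \cite{Xiang} recently proved that almost all graphs are DGS, by an argument about controllable graphs. Irrational similarities between cospectral graphs were studied by Liu and Wang \cite{LW}, and by Van Werde \cite{VW}, who fixes a number field and finds the mates over it. We are not aware of an earlier counterpart of Theorem \ref{old} or \ref{oldcrit} in corank two or more.

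This paper removes the restriction on the corank. The first main result, Theorem \ref{main} in Sec.~3, applies to every pair of generalized cospectral graphs and reduces to Theorem \ref{old} in corank one. The second, Theorem \ref{two}, is its complete converse in corank two for integer eigenvalues; it is proved in Sec.~4. In Sec.~5 we give a DGS criterion without a bound on the corank (Theorem \ref{crit}). We also describe all mates of an almost controllable graph with $b$ odd and square-free (Theorem \ref{mates}), which contains both parts of Theorem \ref{oldcrit}. These two results are proved in Sec.~6 and illustrated in Sec.~7.

\section{Preliminaries}
Let $U\subset\Q^n$ be the column space of $W$. The characteristic polynomial $\varphi\in\Z[x]$ of $A$ on $U$ is the \emph{main polynomial}; it has $r$ distinct roots \cite{Row}. Define $\psi\in\Z[x]$ by $e^\T(xI-A)^{-1}e=\psi/\varphi$. It is coprime to $\varphi$, and $\varphi+\psi$ is the characteristic polynomial of $A-J$ on $U$. For an eigenvalue $\theta$, put
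$$E_\theta(G)=\{y\in\Q(\theta)^n\colon Ay=\theta y,\ e^\T y=0\}.$$
This is a quadratic space over $\Q(\theta)$ with the form $y^\T z$. We call $\theta$ \emph{plain} if $E_\theta(G)\ne0$. The dimensions of these spaces add up to the corank. Let $\mu\in\Z[x]$ be the product of $x-\theta$ over the distinct plain eigenvalues.

Two graphs are generalized cospectral exactly when they have the same spectrum and the same \emph{walk numbers} $e^\T A^ie$. They then share $\varphi$, $\psi$, $\mu$ and each $\dim E_\theta$. The next lemma is standard; compare \cite{Mil}.

\begin{lemma}\label{sol}
Let $G$ and $H$ be generalized cospectral. The solutions of (\ref{eq}) are the maps that send each $A(H)^ie$ to $A(G)^ie$ and each $E_\theta(H)\otimes\R$ isometrically onto $E_\theta(G)\otimes\R$. If $E_\theta(G)\cong E_\theta(H)$ for all $\theta$, then some solution is rational. Otherwise no rational orthogonal matrix satisfies (\ref{eq}).
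\end{lemma}
\begin{proof}
As the walk numbers agree, $A(H)^ie\mapsto A(G)^ie$ is a rational isometry $U(H)\to U(G)$. The first assertion now follows from the spectral theorem. For the second, choose an isometry for one $\theta$ in each conjugacy class and use its conjugates for the others. The resulting $Q$ is Galois invariant. The third follows by Witt cancellation in each eigenspace.
\end{proof}

Let $\Lambda=W\Z^n$, $M=U\cap\Z^n$ and $K=U^\perp\cap\Z^n$, and write $L^\#$ for the dual of a lattice $L$ in its span. These are $\Z[x]$-modules, with $x$ acting as $A$. For such a module, $L\otimes\Z_p$ splits into components $L_\m$, indexed by the maximal ideals $\m\ni p$ of $\Z[x]$. The projections are polynomials in $A$ that depend only on the spectrum. Hence the components of a lattice are mutually orthogonal, and taking them commutes with taking duals. For controllable graphs this point of view is developed in \cite{GWW,Xiang}, and part (ii) below appears in \cite{Xiang}.

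\begin{lemma}\label{mod}
As $\Z[x]$-modules, \textup{(i)} $M^\#/M\cong K^\#/K$, and \textup{(ii)} $\Lambda^\#/\Lambda\cong\TT:=\Z[x]/(\varphi,\psi)$.
\end{lemma}
\begin{proof}
The orthogonal projections of $\Z^n$ to $U$ and $U^\perp$ are $M^\#$ and $K^\#$. So both modules in (i) are isomorphic to $\Z^n/(M+K)$. For (ii), identify $\Lambda$ with $\Z[x]/(\varphi)$ by $f(A)e\mapsto f$. The inner product becomes $\operatorname{Tr}(fg\psi/\varphi')$. By Euler's lemma, $\Z[x]/(\varphi)$ is self-dual for $\operatorname{Tr}(fg/\varphi')$. Hence $\Lambda^\#=\psi^{-1}\Lambda$.
\end{proof}

We often use that, for $y\in\Z_2^n$,
\begin{equation}\label{par}
y^\T y\equiv e^\T y,\qquad y^\T Ay\equiv0\pmod 2.
\end{equation}
In particular, $e^\T A^ie$ is even for $i\ge1$.

Fix an additive character $\omega$ of $\Q_p$ with kernel $\Z_p$. Let $B$ be a nondegenerate symmetric bilinear form over a finite extension of $\Q_p$. Over all sufficiently large lattices, the integral of $\omega(\operatorname{Tr}B(y,y)/2)$ is a positive multiple of one complex number $\gamma(B)$ of modulus one, the \emph{Weil index}. Write $\qf a$ for the form $ayz$ and $(a,a')$ for the Hilbert symbol.

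\begin{fact}\cite{Weil}, \cite[Appendix]{Rao}\label{weil}
The Weil index is multiplicative on orthogonal sums, $\gamma(\operatorname{Tr}B)=\gamma(B)$, and $\gamma\qf{aa'}\gamma\qf1=\gamma\qf a\gamma\qf{a'}(a,a')$. Consequently
$$\gamma(aB)=\gamma(B)\,(\gamma\qf a/\gamma\qf1)^{\dim B}\,(a,\det B).$$
For two forms of equal dimension and determinant, the ratio of the Weil indices is the ratio of the Hasse invariants.
\end{fact}

\begin{fact}\label{rand}
The following hold with probability tending to one as the order grows.

\noindent\textup{(i)} \cite{OT} A uniformly random graph is controllable.

\noindent\textup{(ii)} \cite{CTV} A real symmetric matrix is nonsingular if its diagonal is fixed and its entries above the diagonal are independent, each taking two equally likely values (which may depend on the entry).
\end{fact}

\section{Graphs of arbitrary corank}
Let $G$ and $H$ be generalized cospectral. For a plain eigenvalue $\theta$, put
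$$c_\theta=\det E_\theta(G)\cdot\det E_\theta(H),$$
which is defined up to squares in $\Q(\theta)$. (For strongly regular graphs, such determinants were studied by Bagchi \cite{Bag}.) Any field containing $\theta$ and the entries of a solution contains $\sqrt{c_\theta}$. If each $E_\theta$ is spanned by one vector $y_\theta$, then by Lemma \ref{sol} the solutions are
\begin{equation}\label{form}
Q=Q_U+\sum_\theta\pm\frac{y_\theta(G)y_\theta(H)^\T}{\sqrt{c_\theta}},
\end{equation}
where $Q_U$ is rational and $c_\theta$ is computed in these bases. Our first main result controls these square roots.

\begin{theorem}\label{main}
Let $G$ and $H$ be any generalized cospectral graphs. Let $\theta$ be a plain eigenvalue, $F=\Q(\theta)$, and $\mathfrak d$ the different of $F$. Then the relative discriminant of $F(\sqrt{c_\theta})/F$ divides the integral ideal $\mu'(\theta)\mathfrak d^{-1}$. In particular, if $\theta$ is an integer, then the discriminant of $\Q(\sqrt{c_\theta})$ divides $\mu'(\theta)$.
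\end{theorem}

In corank one we have $\mu'=1$. Hence $c_\theta$ is a square, and (\ref{form}) gives Theorem \ref{old}. The proof of Theorem \ref{main} rests on the following invariants.

\begin{proposition}\label{inv}
Let $\m\ni p$ be a maximal ideal, and let $f\in\Z_p[x]$ be nonzero modulo $\m$. The Weil index of the form $y^\T f(A)z$ on $K_\m\otimes\Q_p$ depends only on the generalized spectrum.
\end{proposition}
\begin{proof}
Put $L=(\Z^n)_\m$ and $B(y,z)=y^\T f(A)z$. As $f(A)$ is invertible on $L$, the lattice $L$ is self-dual for $B$. If $p$ is odd, put $w=0$. If $p=2$, write $f\equiv f_0^2+xf_1^2\pmod2$ and put $w=f(A)^{-1}f_0(A)e_\m$, where $e_\m$ is the component of $e$ in $L$. In both cases $B(l,l)\equiv B(w,l)\pmod{2\Z_p}$ for all $l\in L$, by (\ref{par}). Thus, for $y\in L\otimes\Q_p$,
$$\tfrac12B(y+l,y+l)\equiv\tfrac12B(y,y)+B(y+\tfrac12w,l)\pmod{\Z_p}.$$
So the integral defining $\gamma(B)$ vanishes on every coset of $L$ except $-w/2+L$, and $\gamma(B)=\omega(B(w,w)/8)$.

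Now $B(w,w)=e^\T g(A)e$ for a polynomial $g\in\Z_p[x]$ depending only on $f$, $\m$ and the spectrum. Hence the generalized spectrum determines $\gamma(B)$. It also determines the restriction of $B$ to $\Lambda_\m\otimes\Q_p$ up to isometry. The orthogonal complement of this subspace is $K_\m\otimes\Q_p$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mu=\mu_0\mu_1$, where $\mu_0$ is the minimal polynomial of $\theta$. The conductor of $\Z[\theta]$ is $\mu_0'(\theta)\mathfrak d^{-1}$ \cite[III, \S6]{Ser}. Hence $\mathfrak c=\mu'(\theta)\mathfrak d^{-1}$ is contained in $\mu_1(\theta)\Z[\theta]$.

Let $\p$ be a prime of $F$ above $p$, and let $a\equiv1\pmod{\mathfrak c}$ be a unit of $F_\p$. By the inclusion just noted, there is $f\in1+\mu_1\Z_p[x]$ such that $f(\theta)$ equals $a$ at $\p$ and $1$ at the other primes above $p$. Let $\m=\{g\in\Z[x]\colon g(\theta)\in\p\}$.

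The entrywise trace identifies $K\otimes\Q$ with the orthogonal sum of the spaces $E_\eta$, one for each conjugacy class of plain eigenvalues $\eta$. On $E_\eta$ the form $y^\T f(A)z$ becomes $\operatorname{Tr}(f(\eta)y^\T z)$. Thus $K_\m\otimes\Q_p$ is an orthogonal sum of completions of these spaces, one of which is $E_\theta\otimes F_\p$. Passing from the polynomial $1$ to $f$ multiplies the form on this summand by $a$ and leaves the other summands unchanged.

Apply Proposition \ref{inv} to $1$ and to $f$. By Fact \ref{weil} we obtain $(a,c_\theta)_\p=1$. Therefore the finite conductor of $F(\sqrt{c_\theta})/F$ divides $\mathfrak c$. For a quadratic extension this conductor equals the discriminant \cite[VI, \S3]{Ser}.
\end{proof}

The same invariants give rational solutions when the plain eigenvalues are close together, whatever their multiplicities.

\begin{corollary}\label{four}
Let $G$ and $H$ be generalized cospectral. If their plain eigenvalues lie among four consecutive integers, then (\ref{eq}) has a rational solution.
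\end{corollary}
\begin{proof}
Let the integers be $a,\ldots,a+3$. For each plain $\lambda$ we have $\mu'(\lambda)\mid6$. No real quadratic discriminant divides $6$, so $c_\lambda$ is a square. Let $s_p(\lambda)$ be the ratio of the Hasse invariants of $E_\lambda(G)$ and $E_\lambda(H)$ at $p$.

By Proposition \ref{inv} with $f=1$, the product of the $s_p(\lambda)$ over any residue class of $\lambda$ modulo $p$ is $1$. Hence $s_p(\lambda)=1$ for $p\ge5$, and $s_3(a+1)=s_3(a+2)=1$. Hilbert reciprocity gives $s_2(a+1)=s_2(a+2)=1$. It follows that $s_2(a+3)=s_2(a)=1$, and by reciprocity again $s_3(a+3)=s_3(a)=1$. The Hasse--Minkowski theorem and Lemma \ref{sol} finish the proof.
\end{proof}

Now suppose the corank is two and the plain eigenvalues are integers $\lambda_1\ne\lambda_2$. Since $U(G)\cong U(H)$, the product $c_{\lambda_1}c_{\lambda_2}$ is a square. By (\ref{form}) there are four solutions, and the entries of each generate $\Q(\sqrt{c_{\lambda_1}})$. We call this the \emph{field of the pair}. Our second main result says that Theorem \ref{main} is the only constraint on it.

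\begin{theorem}\label{two}
Let $\lambda_1\ne\lambda_2$ be integers and let $F$ be a real quadratic field. There is a pair of generalized cospectral graphs of corank two with plain eigenvalues $\lambda_1,\lambda_2$ and field $F$ if and only if the discriminant of $F$ divides $\lambda_1-\lambda_2$.
\end{theorem}

Thus rationality is forced exactly when $|\lambda_1-\lambda_2|$ is $1$, $2$, $4$, $p^i$ or $2p^i$ for a prime $p\equiv3\pmod4$.

\begin{corollary}\label{fail}
For each $k\ge2$ there are generalized cospectral graphs of corank $k$ for which no rational orthogonal matrix satisfies (\ref{eq}). Moreover, Corollary \ref{four} is false for five consecutive integers.
\end{corollary}

\section{Proof of Theorem \ref{two}}
Necessity follows from Theorem \ref{main}. For sufficiency, we first show how to lower the corank of a pair, and then construct pairs of large corank.

For a graph $X$, let $[X]$ be the formal sum $\sum_\theta V_\theta t^\theta$, where $V_\theta$ is the class of the full $\theta$-eigenspace in the Grothendieck group of quadratic spaces over $\Q(\theta)$. If $X$ and $X'$ have the same walk numbers, then only the spaces $E_\theta$ contribute to $[X]-[X']$. In that case, complementing both graphs acts on this difference by $f\mapsto f^*$, where $f^*(t)=t^{-1}f(t^{-1})$.

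\subsection{Lowering the corank}
\begin{lemma}\label{attach}
Let $X$ be a graph and $z$ a $(0,1)$-vector on its vertices. Join every vertex of a random graph $Y$ to the support of $z$. With probability tending to one as $Y$ grows, the eigenvectors of the new graph orthogonal to $e$ are exactly the vectors $(y,0)$, where $y$ is an eigenvector of $X$ orthogonal to $e$ and $z$.
\end{lemma}
\begin{proof}
The stated vectors are clearly eigenvectors. Conversely, let $(y,y')\perp e$ be an eigenvector for $\theta$, and put $\alpha=e^\T y$ and $\beta=z^\T y$. Then
$$(\theta I-A(X))y=-\alpha z,\qquad(\theta I-A(Y))y'=\beta e,\qquad e^\T y'=-\alpha.$$
If $\alpha=\beta=0$, then $y'=0$ by Fact \ref{rand}(i), as required.

Otherwise $y$ is a $\theta$-eigenvector of $A(X)-ze^\T$. For two such eigenvectors, the symmetry of $A(X)$ gives $\alpha_1\beta_2=\alpha_2\beta_1$. So $\theta$ and the ratio $\alpha:\beta$ belong to a finite list that does not depend on $Y$. If $\alpha\ne0$, then $\theta I-A(Y)+(\beta/\alpha)J$ is singular. If $\alpha=0$, then the form $\theta I-A(Y)$ is degenerate on $e^\perp$. Each event has probability $o(1)$ by Fact \ref{rand}(ii). For the second, use the basis $e_i-e_1$ of $e^\perp$ and condition on the edges at vertex $1$.
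\end{proof}

\begin{proposition}\label{absorb}
Let $G_0$ and $H_0$ be generalized cospectral. Let $P\colon U_0\to U_0'$ be a rational isometry between invariant subspaces containing $e$, with $Pe=e$ and $PA(G_0)=A(H_0)P$. Then there are generalized cospectral graphs $G,H$ with $[G]-[H]=[G_0]-[H_0]$ such that each $\dim E_\theta(G)$ is at most the multiplicity of $\theta$ on $U_0^\perp$.
\end{proposition}
\begin{proof}
Complementing if necessary, we assume that $G_0$ is connected. We shall enlarge both graphs, and we write $A$ and $A'$ for their current adjacency matrices.

\emph{Step} 1. We find $(0,1)$-vectors $z_i,z_i'$, with their indices partitioned into blocks $B$ of size at least two, such that the sums $\sum_Bz_i$ span $U_0$ and
\begin{equation}\label{blocks}
P\sum_Bz_i=\sum_Bz_i',\qquad\sum_Bz_i^\T f(A)z_i=\sum_Bz_i'^\T f(A')z_i'
\end{equation}
for every polynomial $f$.

Let $v$ be zero or a member of a basis of $U_0$, and let $\varepsilon>0$ be small and rational. Take random $(0,1)$-vectors $z,z'$ with independent entries and with means $e/2+\varepsilon v$ and $e/2+\varepsilon Pv$. Consider the linear functional
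$$f\mapsto\mathbb E\,z'^\T f(A')z'-\mathbb E\,z^\T f(A)z.$$
It depends only on $f(A)$, vanishes at $f=1$, and tends to zero with $\varepsilon$. As $G_0$ is connected, $f(A)$ is diagonal only if it is scalar. So the functional equals $\operatorname{tr}(Sf(A))$ for a small rational symmetric matrix $S$ with zero diagonal.

Add $2^{2-n}\sum_{j<k}S_{jk}(-1)^{z(j)+z(k)}$ to the probability of each value $z$. The probabilities stay positive, the mean is unchanged, and $\mathbb E\,zz^\T$ increases by $S$. Clearing denominators in the two distributions gives one block for each $v$.

\emph{Step} 2. We add one disjoint graph $X$ to both graphs. We extend $z_i,z_i'$ to it by $(0,1)$-vectors $w_i,w_i'$, with $\sum_Bw_i=\sum_Bw_i'$ for each block, so that all the discrepancies
$$d_{ij}=z_i^\T f(A)z_j-z_i'^\T f(A')z_j',\qquad d_i=z_i^\T f(A)e-z_i'^\T f(A')e$$
vanish for every $f$. Initially, by (\ref{blocks}), both $d_i$ and $d_{ii}$ sum to zero on each block. Also $d_{ij}$ sums to zero over the pairs $\{i,j\}$, $i\ne j$, taken from any two given blocks, equal or not. For any two blocks fix one such pair $\{i^*,j^*\}$.

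For each pair $\{i,j\}$, add a copy of $G_0$ to $X$. On this copy, let $w_i',w_j'$ be the original $z_i,z_j$, let $w_{i^*},w_{j^*}$ be the same two vectors, and let all other vectors vanish. Add also a copy of $H_0$, using $z_i',z_j'$ and exchanging the roles of $w$ and $w'$. This transfers the initial $d_{ij}$ to $d_{i^*j^*}$. So all discrepancies with $i\ne j$ become zero, while the block sums of $d_i$ and $d_{ii}$ remain zero.

Now each $(d_{ii},d_i)$ is a signed sum of terms $(y^\T f(A)y,\,y^\T f(A)e)$, where $y$ is a $(0,1)$-vector on $G_0$ or $H_0$. Transfer each term in the same way to one fixed index of its block, using a copy that carries only $y$. The terms then cancel.

\emph{Step} 3. Let $Y$ be the invariant subspace generated by the vectors $w_i'-w_i$, and let $Y^\perp$ be its orthogonal complement among the vectors on $X$. We arrange that $Y^\perp$ is spanned by $(0,1)$-vectors.

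Take an integral basis of $Y^\perp$, with entries at most $N\ge1$ in absolute value. Add $N$ copies of $X$ carrying $(w_i,w_i')$ and $N$ reversed copies carrying $(w_i',w_i)$. The conclusions of Step 2 persist. The new $Y^\perp$ contains $e_j+e_k$ whenever $j$ and $k$ are corresponding vertices of an unreversed and a reversed copy. Modulo these vectors it is spanned by the old basis. Each member of that basis is congruent to a $(0,1)$-vector, obtained by spreading its entries over the copies.

\emph{Step} 4. Let $U_1$ be the invariant subspace generated by $e$, the $z_i$ and $Y^\perp$. All products $v^\T f(A)v'$ of these generators agree on the two sides. Hence there is a rational isometry $P_1$ on $U_1$ that intertwines $A$ with $A'$, fixes $e$ and $Y^\perp$, and sends $z_i$ to $z_i'$.

The map $v\mapsto(P_1v-v)|_X$ commutes with $A$ and has image $Y$. Its kernel contains $Y^\perp$ and the block sums, whose restrictions to $G_0$ span $U_0$. So no eigenvalue has larger multiplicity on $U_1^\perp$ than on $U_0^\perp$.

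Finally, apply Lemma \ref{attach} in turn to each $(0,1)$-generator $z$ of $U_1$ and to $P_1z$, attaching the same graph on both sides. For the resulting graphs $G$ and $H$ we have $U(G)^\perp=U_1^\perp$ and $U(H)^\perp=(P_1U_1)^\perp$, with unchanged actions. Moreover, $P_1\oplus I$ is a rational intertwining isometry $U(G)\to U(H)$ fixing $e$. This proves the proposition.
\end{proof}

\subsection{Relations among regular graphs}
Let $\RR$ be the ring of Laurent polynomials in $t$ over the Grothendieck ring of positive definite rational quadratic forms, with $1=\qf1$. Put $h=2\qf3-2$. By the Hasse--Minkowski theorem, for all rational $a>0$,
$$4\qf a=4,\quad2\qf2=2\qf5=2,\quad\qf3+\qf6=1+\qf2,\quad\qf ah=h\ne0,\quad2h=0.$$
Taking the dimension of each coefficient gives a map $\dim\colon\RR\to\Z[t^{\pm1}]$, and $4f=4\dim f$.

Let $\I$ consist of those differences $[X]-[X']$ that lie in $\RR$, where $X$ and $X'$ have the same walk numbers. Disjoint unions show that $\I$ is a group. Complements show that it is closed under $*$. Cartesian products show that it is closed under multiplication by $[Y]$ whenever $Y$ has integer eigenvalues.

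If $X,X'$ are regular of the same degree, with integer eigenvalues and orders $v,v'$, then $a[X]-a'[X']\in\I$ whenever $av=a'v'$. We call this \emph{comparing} $X$ with $X'$. We shall use
\begin{gather*}
[K_v]=\qf v(t^{v-1}-t^{-1})+vt^{-1},\qquad C:=[C_4]=t^2+2+t^{-2},\\
[C_6]=\qf6(t^2+t^{-2})+(1+\qf3)(t+t^{-1}).
\end{gather*}

\begin{lemma}\label{mod4}
If $\delta\in\I+4\RR$ and $\dim\delta=0$, then $\delta=[G_0]-[H_0]$ for some generalized cospectral graphs $G_0$ and $H_0$.
\end{lemma}
\begin{proof}
It suffices to show that $\delta\in\I$. Graphs with equal walk numbers have equal values of $\operatorname{tr}A^i$ for $i=0,1,2$. So $(t-1)^3$ divides $\dim f$ for every $f\in\I$. It is therefore enough to prove that $4(t-1)^3g\in\I$ for all $g\in\Z[t^{\pm1}]$.

The elements $2[K_3]-[C_6]$ and $[K_2][K_3]-[K_{3,3}]$ of $\I$ have dimensions $f_1=t^{-2}(t-1)^3(t+1)$ and $t^{-1}f_1$. The group $\Z[t^{\pm1}]$ is generated by $t^{-1}$ and the elements $\dim[K_v]$ and $\dim[K_{v,v}]$. This settles the case $g(-1)=0$, and it remains to find one $g$ with $g(-1)=\pm1$.

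Put $E=[C_4]+[C_5]-[C_3]-[C_6]$. As $C_5$ is self-complementary, the irrational eigenvalues cancel in $E-E^*$, and
$$E-E^*=(\qf5-\qf2)(t^2-t^{-3})+(\qf6-\qf3-2)(t-t^{-2})+6(1-t^{-1})\in\I.$$
Twice this element is $-4t^{-2}(t-1)^3$.
\end{proof}

Between elements of $\RR$, the sign $\equiv$ now denotes congruence modulo $\I+4\RR$. Let $T$ denote the $4$-regular graph $K_3\,\square\,K_3$, and also its class. Then
$$T=t^4+h(t+t^{-2})\quad\text{and}\quad T^2=t^8\qquad\text{modulo }4\RR.$$
Using $*$ as well, we see that a relation $f\equiv0$ may be multiplied by $t^{\pm8}$. It may be multiplied by $t^{\pm4}$ if $\dim f$ has even coefficients, since then $hf=0$.

\begin{lemma}\label{even}
For all integers $i,j$ and $w\ge1$,
\begin{align}
2(t^i-t^j)&\equiv0\quad\text{if }4\mid i-j,\label{r1}\\
(\qf w-1)(t^i-t^j)&\equiv0\quad\text{if }4w\mid i-j.\label{r2}
\end{align}
Moreover, $h(t^6+1)\equiv0$.
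\end{lemma}
\begin{proof}
Comparing $C_4$ with $K_3$ gives $C\equiv0$, and so $t^{-1}C=C^*\equiv0$. Since $[K_4]=t^3+3t^{-1}$, we get $t^3C\equiv0$, and applying $*$ gives $t^{-4}C\equiv0$. Hence $t^{4i}C\equiv t^{4i-1}C\equiv0$ for all $i$. Multiplying by $2[K_2]=2(t+t^{-1})$ yields $2t^iC\equiv0$ for all $i$. This gives (\ref{r1}).

Compare the complement of $2wK_2$ with $K_{4w-1}$. This gives
$$\qf w(t^{4w-2}-t^{-2})+2w(1+t^{-2})\equiv0.$$
By (\ref{r1}), the relation $\sum_{i=0}^{w-1}t^{4i}C\equiv0$ is the same statement with $1$ in place of $\qf w$. So (\ref{r2}) holds for $(i,j)=(4w-2,-2)$.

Next compare $K_{4w}$ with $K_4\,\square\,T^{w-1}$. As $wT^{w-1}=wt^{4w-4}$ modulo $4\RR$, we obtain
\begin{equation}\label{r3}
\qf w(t^{4w-1}-t^{-1})\equiv wt^{4w-4}(t^3-t^{-1}).
\end{equation}
The elements $t^{4i}(t^3-t^{-1})$ are all congruent, because consecutive ones differ by $t^{4i+3}C^2$ modulo $4\RR$. Hence the right side of (\ref{r3}) is congruent to $t^{4w-1}-t^{-1}$. So (\ref{r2}) holds for $(i,j)=(4w-1,-1)$. Applying $*$, shifting by multiples of $4$ and adding, we obtain (\ref{r2}) in general.

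Finally, compare $K_6$ with $K_2\,\square\,T$ and double the result. This gives $(h+2)(t^5+t^{-1})\equiv2(t^5+t^3)$, so $h(t^5+t^{-1})\equiv0$ by (\ref{r1}). Applying $*$ gives $h(t^{-6}+1)\equiv0$, and $ht^{-6}\equiv ht^6$ by (\ref{r2}).
\end{proof}

Relation (\ref{r2}) will handle the even discriminants. The next lemma handles the odd ones.

\begin{lemma}\label{odd}
Let $c>1$ with $c\equiv1\pmod4$, and put $\rho=\qf{2c}-\qf2$. Then $\rho(t^i-t^j)\equiv0$ whenever $c\mid i-j$.
\end{lemma}
\begin{proof}
Write $i\sim j$ if $\rho(t^i-t^j)\equiv0$. This equivalence relation is invariant under $i\mapsto i\pm4$ and $i\mapsto-1-i$.

\emph{Claim} 1: $i\sim i+2c$ for all $i$.

Put $\delta=\rho(t^{2c-1}-t^{-1})$. Comparing $K_{2c}$ with $K_2\,\square\,T^{(c-1)/2}$ gives $\delta\equiv\qf2(t^{2c-3}-t^{-1})$. By (\ref{r3}) and (\ref{r1}) we have $\qf2(t^7-t^{-1})\equiv0$. As $8\mid2c-2$, it follows that $\delta\equiv0$. Reflecting and shifting, we also get $t^{-1}\delta\equiv0$.

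Let $w=c^2+c+1$, so that $4\mid w-3$. Since $w+c$ is a square, $\qf c+\qf w=1+\qf{wc}$, and hence $\qf w\rho=\rho$. Thus $0\equiv[K_w]\delta=(t^{w-1}+2t^{-1})\delta$, which gives $t^2\delta\equiv0$. This proves the claim for odd $i$, and reflection proves it for even $i$.

\emph{Claim} 2: $-1\sim qc-1$ for some odd $q$.

Choose a prime $q$ with $q\equiv3\pmod4$ and $q\equiv2\pmod c$, and put $k=q(c-1)/4$. Then
\begin{equation}\label{rho}
\rho=\qf{qc}-\qf q+k(2\qf q-2).
\end{equation}
Indeed, this amounts to $(2q,c)_p=(-1,q)_p^k$ for all $p$. At $q$ it holds because $(\frac cq)=(\frac2c)=(-1)^k$. At other odd primes both sides are $1$, and at $2$ it follows by reciprocity.

Compare $K_{qc}$ with $K_q\,\square\,T^k$. As $h[K_q]=ht^{q-1}$, we get
$$[K_{qc}]\equiv\qf qt^{qc-1}-(\qf q+1)t^{4k-1}+kh(t^{qc-4}+t^{qc-7}).$$
Since $q\mid k$, relations (\ref{r1}) and (\ref{r2}) allow us to replace $t^{4k-1}$ by $t^{-1}$. Therefore
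$$(\qf{qc}-\qf q)(t^{qc-1}-t^{-1})\equiv kh(t^{qc-4}+t^{qc-7}).$$
Next compare $K_q$ with $K_3\,\square\,T^{(q-3)/4}$ and double the result. This gives $(2\qf q-2)(t^{q-1}-t^{-1})\equiv h(t^{q-1}+t^{q-4})$. Multiplying by $t^{4k}$ and using (\ref{r2}), we obtain
$$(2\qf q-2)(t^{qc-1}-t^{-1})\equiv h(t^{qc-1}+t^{qc-4}).$$
Now (\ref{rho}) yields $\rho(t^{qc-1}-t^{-1})\equiv kt^{qc-7}h(t^6+1)\equiv0$, because $4\mid qc-7$. This proves Claim 2.

Every residue class modulo $c$ contains an integer congruent to $-1$ modulo $4$. So the two claims imply the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Write $F=\Q(\sqrt c)$ with $c$ square-free, and suppose that its discriminant divides $\lambda_1-\lambda_2$. Put $a=1$ if the discriminant is $4c$, and $a=2$ if it is $c$. By Lemmas \ref{mod4}--\ref{odd}, there are generalized cospectral graphs with
$$[G_0]-[H_0]=(\qf{ac}-\qf a)(t^{\lambda_1}-t^{\lambda_2}).$$
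The spaces $E_{\lambda_i}(G_0)$ and $E_{\lambda_i}(H_0)$ embed as distinct hyperplanes of one quadratic space. So they have isometric subspaces of codimension one. For every other $\theta$ we have $E_\theta(G_0)\cong E_\theta(H_0)$.

As in Lemma \ref{sol}, we obtain an isometry $P$ as required in Proposition \ref{absorb}, with $U_0$ of codimension two. The resulting graphs have corank at most two. Since $[G]-[H]=[G_0]-[H_0]$, both $\lambda_i$ are plain and $c_{\lambda_i}=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fail}]
Take a pair from Theorem \ref{two} with $\lambda_1\ne0$, and add isolated vertices to both graphs. The first raises the corank by at most one, and each later one raises it by exactly one. The spaces $E_{\lambda_1}$ do not change, so Lemma \ref{sol} gives the first assertion.

Comparing $C_6$ with $K_3$ gives $2[C_6]\equiv0$. By (\ref{r1}), this means that $h(t^2+t+t^{-1}+t^{-2})\equiv0$. Apply Lemma \ref{mod4}, and then Proposition \ref{absorb} with $U_0^\perp$ the sum of the spaces $E_{\pm1}$ and $E_{\pm2}$. The resulting pair has plain eigenvalues $\pm1,\pm2$. It has no rational solution, since $h\ne0$.
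\end{proof}

\section{A criterion for graphs of arbitrary corank to be DGS}
We now consider graphs whose plain eigenvalues lie in $\{\lambda_0,\lambda_0+1\}$ for some integer $\lambda_0$. All graphs of corank at most one are of this kind. Here $A-\lambda_0I$ acts on $K$ as an orthogonal projection. Hence $K$ is the orthogonal sum of the lattices $K^\lambda=E_\lambda\cap\Z^n$.

Let $D=[M:\Lambda]$, the product of the nonzero invariant factors of $W$. Let $\sigma$ be the number of plain $\lambda$ with $\dim E_\lambda$ odd. Put
$$b=2^{-\lfloor(r-\sigma)/2\rfloor}D,\qquad N_\lambda=\det K^\lambda,\qquad g_\lambda=\gcd(\varphi(\lambda),\psi(\lambda)).$$
Proposition \ref{p2} will show that $b$ is an integer. In coranks $0$ and $1$ it is the normalized quantity appearing in Wang's theorem and Theorem \ref{oldcrit}, respectively.

\begin{definition}
Let $\mathcal S$ be the family of these graphs for which $b$ is odd and square-free. For $G\in\mathcal S$, a prime $p\mid b$ is \emph{exceptional} if $v_p(g_\lambda)\ge v_p(N_\lambda)+2$ for some plain $\lambda$, where $v_p$ is the $p$-adic valuation. Let $\ell$ be the product of the exceptional primes, and let $M_*$ be the unique lattice with $\Lambda\subset M_*\subset M$ and $[M:M_*]=\ell$.
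\end{definition}

\begin{definition}
A graph is \emph{equimodular} if all nonzero $r\times r$ minors of $[e,Ae,\ldots,A^{r-1}e]$ have the same absolute value.
\end{definition}

\begin{theorem}\label{crit}
Every equimodular graph in $\mathcal S$ without exceptional primes is DGS.
\end{theorem}

In corank $0$ this is Wang's theorem. In corank $1$, a graph is equimodular exactly when $u$ has entries $0,\pm1$, however large $u^\T u$ is.

For higher coranks, call two vertices \emph{twins} if they have the same neighbors apart from each other. Suppose that $r$ equals the number of twin classes. Then $W$ has only $r$ distinct rows, so $G$ is equimodular, and its plain eigenvalues lie in $\{-1,0\}$. In this case $N_0$ is the product of the sizes of the independent twin classes, and $N_{-1}$ is the corresponding product for cliques.

In corank one, both extra hypotheses of Theorem \ref{crit} can be dropped in favor of a complete list of mates. Let $\tau(m)$ be the number of divisors of $m$.

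\begin{theorem}\label{mates}
Let $G\in\mathcal S$ be almost controllable, and put $m=\ell^2u^\T u/2$. Then $M_*^\#/M_*$ is cyclic of order $2m$; let $\zeta$ represent a generator. Consider the pairs $(a,s)$, where $a\ge1$, $a^2\mid m$, and $s$ is a unit modulo $N=2m/a^2$, such that
$$y=a\zeta+\frac{s\ell}{aN}u\qquad\text{satisfies}\qquad y^\T y-e^\T y\in2\Z.$$
For each such pair put $L_{a,s}=M_*+\Z\frac\ell au+\Z y$. Then the following hold.

\noindent\textup{(i)} The isomorphism classes of graphs generalized cospectral with $G$ correspond bijectively to those $(a,\pm s)$ for which $L_{a,s}$ has an orthonormal basis. Thus $G$ is DGS if and only if there is only one such $(a,\pm s)$.

\noindent\textup{(ii)} Up to isomorphism, $G$ has at most $\lceil\tau(m)/2\rceil-1$ mates. In particular, $G$ is DGS if $m$ is $1$ or a prime.
\end{theorem}

\begin{remark}\label{cmp}
In corank one, if $p$ is exceptional, we shall see that $\TT\otimes\Z_p$ is killed by $x-\lambda$. Then $\lambda$ is the only common eigenvalue of $A$ and $A+J$ in $\overline\F_p$. Also $(A-\lambda I)\Lambda^\#\subset\Lambda\otimes\Z_p$. So, for $y\in\Z^n$,
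$$W^\T y\equiv0\ (\mathrm{mod}\ p)\ \Longrightarrow\ (A-\lambda I)y\equiv0\ (\mathrm{mod}\ p),\quad y^\T(A-\lambda I)y\equiv0\ (\mathrm{mod}\ p^2).$$
Thus each hypothesis of Theorem \ref{oldcrit} forces $\ell=1$, and Theorem \ref{mates}(ii) contains that theorem. A test modulo $p^2$ of this kind was used for graphs with twins in \cite[Secs.~5.1 and 6]{WLW}. Related to part (i) are the description of mates for a family of controllable graphs in \cite{WWY} and the search algorithm of \cite{WW}.
\end{remark}

\section{Proofs of Theorems \ref{crit} and \ref{mates}}
Let $G\in\mathcal S$, and let $H$ be generalized cospectral with $G$. We use only the part of $Q$ that is always rational. Identify $U(H)$ with $U=U(G)$ by $A(H)^ie\mapsto A^ie$. The lattice $M(H)$ becomes an invariant lattice $M_H$ with
$$\Lambda\subset M_H\subset M_H^\#\subset\Lambda^\#.$$
We show, one prime at a time, that $M_*\subset M_H$. At primes not dividing $D$ there is nothing to prove.

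\subsection{The case $p$ is odd}
For $\m=(p,x-\lambda)$ with $\lambda$ plain, Lemma \ref{mod} gives
\begin{equation}\label{order}
|\TT_\m|=|(M/\Lambda)_\m|^2\,p^{v_p(N_\lambda)},\qquad\TT_\m/(x-\lambda)\TT_\m\cong\Z_p/g_\lambda\Z_p.
\end{equation}

\begin{proposition}\label{podd}
If $p\mid b$ is not exceptional, then $M\otimes\Z_p\subset M_H\otimes\Z_p$.
\end{proposition}
\begin{proof}
The $p$-part of $M/\Lambda$ has order $p$, so it is killed by a maximal ideal $\m$. The module $p^{-1}\Lambda/\Lambda\cong\F_p[x]/(\varphi)$ has only one nonzero submodule killed by $\m$. Hence the inclusion holds unless $(M_H/\Lambda)_\m=0$.

In that case, Lemma \ref{mod} shows that the nonzero module $\TT_\m$ is isomorphic to $(K(H)^\#/K(H))_\m$. Hence $\m=(p,x-\lambda)$ for a plain $\lambda$, and $x-\lambda$ kills $\TT_\m$. Now (\ref{order}) gives $v_p(g_\lambda)=v_p(N_\lambda)+2$, a contradiction.
\end{proof}

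\subsection{The case $p=2$}
Let $\nu_G\in\F_2[x]$ be the monic polynomial of least degree with $\nu_G(A)e=0$ over $\F_2$. The elements of $M/\Lambda$ killed by $2$ are the classes of $f(A)e/2$ with $\nu_G\mid f$ modulo $2$. They form a group of order $2^{r-\deg\nu_G}$.

\begin{proposition}\label{p2}
Suppose that the plain eigenvalues of $G$ lie in $\{\lambda_0,\lambda_0+1\}$. Then $\nu_G$ divides a polynomial $\nu_*$ of degree at most $\lceil(r+\sigma)/2\rceil$ that depends only on the generalized spectrum. Consequently $b$ is an integer, and if $b$ is odd then $M\otimes\Z_2\subset M_H\otimes\Z_2$.
\end{proposition}
\begin{proof}
Let bars denote images in $\F_2^n$. We have $\bar M^\perp=\bar K$, so $X=\bar M\cap\bar K$ is the radical of both spaces. Fix an irreducible $\pi\in\F_2[x]$, with multiplicity $v$ in $\varphi$ and $k$ in $\nu_G$. A subscript $\pi$ will denote the primary component.

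The space $\bar K_\pi$ is $\overline{K^\lambda}$ if $\pi=x-\lambda$ for a plain $\lambda$, and is zero otherwise. Let $\sigma_\pi\in\{0,1\}$ be the parity of its dimension. The form on $\bar K$ is alternating by (\ref{par}), so $d=\dim X_\pi$ has parity $\sigma_\pi$. As $\bar\Lambda$ is cyclic and $X_\pi$ is killed by a linear polynomial, $j=\dim(\bar\Lambda_\pi\cap X_\pi)$ is at most $\min(1,d)$. Hence $2j-d\le\sigma_\pi$.

The nondegenerate space $\bar M_\pi/X_\pi$ has dimension $v\deg\pi-d$. The image $Z$ of $\bar\Lambda_\pi$ in it has dimension $k\deg\pi-j$. Since $e^\T A^ie$ is even for $i\ge1$, we have $AZ\perp Z$. The codimension of $AZ$ in $Z$ is at most $\epsilon_\pi$, where $\epsilon_x=1$ and $\epsilon_\pi=0$ otherwise. Therefore
$$2(k\deg\pi-j)-\epsilon_\pi\le v\deg\pi-d.$$
It follows that $k\le k_\pi:=\lfloor(v+\sigma_\pi+\epsilon_\pi)/2\rfloor$. Take $\nu_*=\prod\pi^{k_\pi}$. Its degree is at most $(r+\sigma+1)/2$, as required, and so $2^{\lfloor(r-\sigma)/2\rfloor}$ divides $D$.

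If $b$ is odd, then $\nu_G=\nu_*$ and the $2$-part of $M/\Lambda$ is killed by $2$. As $\nu_H\mid\nu_*$, this part lies in $M_H/\Lambda$.
\end{proof}

\subsection{From lattices to graphs}
We now know that $M_*\subset M_H$. The next lemma replaces the fact that an integral regular orthogonal matrix is a permutation matrix. It is related to the theorem of Su and Wagner \cite{SW} on lattices of regular matroids, but here the image of $P$ need not be equimodular.

\begin{lemma}\label{rigid}
Let $G$ be equimodular. Let $P\colon U\to\Q^n$ be an isometric embedding with $Pe=e$ and $PM\subset\Z^n$. Then $P$ is the restriction of a permutation matrix.
\end{lemma}
\begin{proof}
Work over $\R$, and consider the functionals $f_i(z)=z_i$ and $f_j'(z)=(Pz)_j$ on $U$. The $f_i$ generate $\operatorname{Hom}(M,\Z)$. By equimodularity and Cramer's rule, any $r$ independent ones form a basis of it. So a polytope defined by integer bounds on the $f_i$ has its vertices in $M$.

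An integral vector $z$ is a $(0,1)$-vector exactly when $z^\T z=e^\T z$. Hence $P$ maps $U\cap[0,1]^n$ into $[0,1]^n$. Using $z\mapsto2z-e$, we see that it maps $U\cap[-1,1]^n$ into $[-1,1]^n$. By linear programming duality, $f_j'=\sum a_if_i$, where $\sum|a_i|\le1$ and the $f_i$ that occur are independent. The $a_i$ are then integers. Since $f_j'(e)=1$, each $f_j'$ equals some $f_i$.

The function $\sum|f_i|-\sum|f_j'|$ is now linear on the intersection of $U$ with each orthant. The part of this cone in $[-1,1]^n$ has $(0,\pm1)$-vertices. At such a vertex the function equals $z^\T z-(Pz)^\T Pz=0$. So it vanishes identically. Distinct $f_i$ have distinct kernels, and hence their absolute values are linearly independent. Therefore the lists $(f_i)$ and $(f_j')$ agree up to order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Here $M=M_*\subset M_H$. By Lemma \ref{rigid}, we may label $H$ so that $A(H)^ie=A^ie$ for all $i$. Then $E=A(H)-A$ vanishes on $U$. On $U^\perp$ it is a difference of two orthogonal projections. So $\|E\|\le1$, and each row of $E$ has length at most one. The rows are integral and have sum zero. Hence $E=0$.
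\end{proof}

\begin{proof}[Proof of Theorem \ref{mates}]
At a non-exceptional prime, $M_*^\#/M_*$ agrees with the cyclic module $K^\#/K$. At an exceptional prime $p$, it is $\TT\otimes\Z_p$, which has order $p^{v_p(N_\lambda)+2}$. By (\ref{order}) it then equals its quotient $\Z_p/g_\lambda\Z_p$. So $M_*^\#/M_*$ is cyclic of order $2m$ and is killed by $x-\lambda$.

Any integral lattice in $\Q^n$ containing $M_*$ projects into $M_*^\#$. Thus $A-\lambda I$ maps it into $M_*$, and it is $A$-invariant.

Given $H$, take a solution $Q$, which is rational by Theorem \ref{old}, and put $L=Q\Z^n$. Then $L\cap U=M_H$ contains $M_*$, say with index $a$. So $M_H^\#=M_*+\Z a\zeta$ and $\det M_H=N=2m/a^2$. By Lemma \ref{mod}(i), $L\cap\Q u$ is generated by a vector of squared length $N$, namely $\frac\ell au$. The same lemma shows that $L$ is generated over $M_*+\Z\frac\ell au$ by a vector $y$ as in the statement, with $s$ a unit modulo $N$. By (\ref{par}) for $H$, both $N$ and $y^\T y-e^\T y$ are even. Hence $L=L_{a,s}$, and $L$ determines $(a,s)$.

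Conversely, the generators show that $L_{a,s}$ is integral and that $z^\T z\equiv e^\T z\pmod2$ on it. Suppose the columns of $Q$ form an orthonormal basis of $L_{a,s}$. Then $Q^\T e$ has odd entries and squared length $n$. After changing signs, we may assume $Q^\T e=e$. The symmetric integral matrix $B=Q^\T AQ$ satisfies $\operatorname{tr}B^2=e^\T Be$ and $\operatorname{tr}B=0$. So it is an adjacency matrix.

Two such lattices give isomorphic graphs exactly when a solution of (\ref{eq}) with $H=G$ maps one to the other. These solutions are $I$ and the reflection in $u$, which sends $s$ to $-s$. This proves (i).

For fixed $a$, the condition on $y$ prescribes $s^2$ modulo $2N$. The congruence $s^2\equiv1\pmod{2N}$ has $2^j$ solutions modulo $N$, where $j$ is the number of primes dividing $m/a^2$. Summing over $a$ gives at most $\tau(m)$ pairs $(a,s)$. The reflection fixes a pair only if $N=2$, so it fixes at most one. This proves (ii).
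\end{proof}

\section{Some examples}
\begin{example}
Let $G$ be the double star whose two centers carry $a\ge1$ and $a+1$ leaves. It has four twin classes. Here $r=4$, the corank is $2a-1$, and $\sigma=1$. A direct calculation gives $D=N_0=\varphi(0)=a(a+1)$. So $b=a(a+1)/2$, and no prime is exceptional. Theorem \ref{crit} applies for each of the infinitely many $a$ with $a(a+1)$ square-free.
\end{example}

\begin{example}
Let $G$ have vertices $1,\ldots,7$ and edges
$$15,\ 16,\ 17,\ 27,\ 35,\ 37,\ 46,\ 47,\ 57.$$
It is asymmetric and almost controllable, with $u=(1,1,-1,-1,0,0,0)^\T$, $\lambda=0$ and $D=2^2\cdot43$. The arithmetic-geometric mean inequality gives $|\varphi(0)|\le(18/6)^3$ and $|(\varphi+\psi)(0)|\le(31/6)^3$. So $g_0<43^2$, and $43$ is not exceptional. Hence $G$ is DGS by Theorem \ref{crit}. Theorem \ref{oldcrit} does not apply, as $u^\T u=4$.
\end{example}

\begin{example}
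The $9$-vertex graph in \cite[Sec.~4]{WLW} has $u^\T u=2$, $\lambda=-1$ and $b=3\cdot101$, and it is not DGS. As above, $g_{-1}\le(45/8)^4<101^2$. Hence $\ell=3$ and $m=9$. By Theorem \ref{mates}, this graph has exactly one mate, so the bound in part (ii) is attained.

The mate corresponds to $a=1$. It therefore has $u^\T u=18$, $b=101$ and no exceptional prime. The two graphs show that neither hypothesis of Theorem \ref{crit} can be omitted.
\end{example}

We end with two limitations. We have not proved a converse of Theorem \ref{main} for irrational plain eigenvalues or for general plain spectra in higher corank. Also, Theorem \ref{crit} does not cover every twin structure. If $r$ is the number of twin classes and three independent classes (or three cliques) have even size, then $d\ge3$ in the proof of Proposition \ref{p2}, and $b$ is even.

\end{document}
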